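\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sm}{\mathcal{E}}

\begin{document}
\title[Self-similar measures on the torus]{Local dimensions and the multifractal formalism for self-similar measures on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Matthews showed, under positivity assumptions, that the local dimensions of certain self-similar measures reduced modulo one fill an interval. They conjectured that for convolutions of Cantor measures this interval is smaller than the corresponding one on $\R$.

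We remove the assumptions and prove the conjecture. Every essential class of a measure of finite type on the torus gives a closed interval of local dimensions. Every self-similar measure with integer base and integer digits satisfies the complete multifractal formalism on the torus, in any dimension. The $m$-fold convolution of the Cantor measure of ratio $1/d$ loses interior local dimensions on the torus exactly when $m\geq d-1$ and $(m,d)\neq(2,3)$. We also find its largest local dimension when $m=d-1$, when $m=d$ is odd, and when $m$ is large.
\end{abstract}
\maketitle

\section{Introduction}

The concentration of a probability measure $\mu$ near a point $x$ of its support is described by the local dimension
\[
\dim_{loc}\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\]
or by the corresponding upper and lower limits. We write $\D(\mu)$ for the set of values of $\dim_{loc}\mu$. For a self-similar measure with the open set condition, $\D(\mu)$ is an interval and the multifractal formalism holds. Overlaps can destroy both properties. Hu and Lau \cite{HL} found an isolated point in $\D(\mu)$ for the third convolution power of the Cantor measure, and further examples were studied in \cite{BHM,Sh}. For measures of finite type on $\R$, an interval is recovered on the essential class \cite{HHM,HHN}, and the formalism is recovered on suitable subsets of the support \cite{Fe,FL}. Hare and Rutar \cite{HR} obtained intervals from general irreducible systems of matrices.

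Let $\mu_\pi$ be the image of $\mu$ on $\T=\R/\Z$. Following work in \cite{BHM,FHJ}, Hare, Hare and Matthews \cite{T} developed a theory of finite type for these quotient measures. They proved that the interior of an essential class gives an interval, provided the class is positive and its transition matrices have no zero row. They proved that $\D(\mu_\pi)$ is an interval for Cantor-like measures that are complete and admit a block positive transition matrix. Lastly, they considered the $m$-fold convolution $\nu$ of the Cantor measure of ratio $1/d$. They showed that $\D(\nu_\pi)$ is a proper subset of the set of local dimensions of $\nu$ on $(0,m)$ when $m-d\ge0$ is fixed and $d$ is large; the case $m=d=3$ is in \cite{FHJ}. They conjectured this for all $3\le d\le m$, with numerical evidence for $m\le10$ and also for $m=d-1\geq3$ \cite[Remark 4.17]{T}.

In this paper we remove the hypotheses from the first two results and prove the conjecture. Theorem \ref{thm:ess} gives an interval for every essential class. Theorem \ref{thm:mf} applies to all self-similar measures with integer base and integer digits, in any dimension, and so to all Cantor-like measures. It shows that $\D(\mu_\pi)$ is an interval, and that the dimension of each level set is given by the multifractal formalism, on the whole torus and including both endpoints.

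Theorem \ref{thm:conj} determines all pairs $(m,d)$ for which the inclusion is proper. We then study the right endpoint of $\D(\nu_\pi)$. Theorem \ref{thm:max} identifies it as an average of $d-1$ local dimensions at explicit periodic points when $m=d-1$, when $m=d$ is odd, and when $m\ge m_0(d)$. For the finitely many other values of $m\geq d$ belonging to each $d$, we obtain bounds and a limit formula, but not the exact value.

The concatenation arguments in Sections \ref{sec:ess} and \ref{sec:mf} follow the pattern of \cite{Fe,FL,HR}. The additional work is to handle reducible matrices and to control balls at every point of the torus. Section \ref{sec:cantor} uses the variation diminishing property of binomial subdivision, which is familiar in approximation theory; see Goodman and Sun \cite{GS}.

Throughout, balls are closed, and $C$ and $\kappa$ are positive constants that may change from line to line. Statements in \cite{T} are numbered as in the arXiv version.

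\section{Essential classes on $\T$}\label{sec:ess}

\subsection{Definitions and notation}

We use the setting of \cite{T}. The maps $S_j(x)=\varrho x+d_j$, with probabilities $p_j>0$, generate a self-similar set $K$ and a measure $\mu$. The convex hull of $K$ is $[0,\delta]$, with $\delta$ a positive integer, and $\pi:\R\to\T$ is the quotient map. We assume \textit{finite type on $\T$}: the numbers $\varrho^{-n}d_\T(\pi S_\sigma(0),\pi S_\omega(0))$, $|\sigma|=|\omega|=n\geq 1$, take only finitely many values in $[0,\delta]$.

The points $\pi S_\sigma(0),\pi S_\sigma(\delta)$, $|\sigma|=n$, cut $[0,1]$ into closed intervals. Those whose interior meets $\pi(K)$ are the \textit{net intervals} of level $n$. The \textit{neighbours} of such an interval $\Delta$ are the distinct maps $f=S_\sigma-l$, with $|\sigma|=n$ and $l\in\{0,\dots,\delta-1\}$, for which $f(K)$ meets the interior of $\Delta$. We need the following facts from \cite[Sections 2 and 3]{T}.

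\begin{enumerate}
\item[(a)] Net intervals of level $n$ have length comparable to $\varrho^n$. Each has one of finitely many \textit{characteristic vectors}. Up to scaling, this vector determines the neighbours, the children, and the vectors of the children.
\item[(b)] The transition matrix from $\Delta$ to a child $\Delta'$ has rows indexed by the neighbours $f$ of $\Delta$ and columns by the neighbours $f'$ of $\Delta'$. The entry is $p_j$ if $f'=f\circ S_j$, and $0$ if there is no such $j$. No column is zero.
\item[(c)] Let $T(w)$ be the product of these matrices along a path $w$, and $\|T(w)\|$ the sum of its entries. If $w$ leads from $[0,1]$ to $\Delta$, then $\mu_\pi(\Delta)$ is comparable to $\|T(w)\|$.
\end{enumerate}
By (b), adding one step at the \emph{beginning} of $w$ changes $\log\|T(w)\|$ by a bounded amount.

An \textit{essential class} $E$ is a strongly connected set of characteristic vectors that is closed under taking children. We call $x\in\pi(K)$ an \textit{interior point} of $E$ if some neighbourhood of $x$ in $\pi(K)$ is covered by finitely many net intervals with vectors in $E$.

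\subsection{Local dimensions at interior points}

Let $G$ be the directed graph whose vertices are the pairs consisting of a vector in $E$ and one of its neighbours, and whose edges are the positive entries of the transition matrices. It need not be strongly connected. The following property is a sufficient substitute.

\begin{lemma}\label{lem:comp}
No edge of $G$ joins two different strongly connected components.
\end{lemma}

\begin{proof}
We start with a maximality argument that is standard under weak separation (cf.\ \cite{FL}). For an open interval $U$ of length at most $\varrho^n$, count the distinct maps $S_\sigma$, $|\sigma|=n$, such that $S_\sigma(K)$ meets $U$. Finite type bounds this count. Let $(U,n_0)$ maximize it. For any word $\rho$, the maps $S_\rho S_\sigma$ already give the maximal count for $(S_\rho(U),n_0+|\rho|)$. Therefore
\begin{equation}\label{eq:max}
|\omega|\ge n_0+|\rho|,\quad S_\omega(K)\cap S_\rho(U)\ne\emptyset\quad\Longrightarrow\quad S_\omega=S_{\rho\sigma}\text{ for some }\sigma.
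\end{equation}

Every vertex can be reached from a component with no incoming edge. So it suffices to show that such a component $V$ has no outgoing edge. Suppose it has one. Consider net intervals with vectors in $E$, and call $l$ \textit{active} on $\Delta$ if some neighbour $S_\sigma-l$ of $\Delta$ belongs to $V$. Since $V$ contains all predecessors of its vertices, an $l$ that is inactive on $\Delta$ is inactive on all descendants of $\Delta$. Also, (b) and the strong connectivity of $E$ show that $V$ has a vertex over each vector in $E$. Thus some $l$ is active on each $\Delta$.

Let $l$ be active on $\Delta$. By walking within $V$ and then along the outgoing edge, we find a descendant $\Delta'$ with a neighbour $S_\sigma-l$ outside $V$. Extend $\sigma$ to a word $\rho$ such that $S_\rho(K\cup U)-l$ lies in the interior of $\Delta'$. Choose a net interval $\Delta''\subseteq S_\rho(U)-l$ of level at least $n_0+|\rho|$. By \eqref{eq:max}, every neighbour of $\Delta''$ of the form $S_\omega-l$ descends from $S_\sigma-l$, and so lies outside $V$. Hence $l$ is inactive on $\Delta''$. After at most $\delta$ repetitions no $l$ is active, a contradiction.
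\end{proof}

\begin{theorem}\label{thm:ess}
Let $\mu_\pi$ be of finite type on $\T$ and let $E$ be any essential class. The sets of local, lower local and upper local dimensions at interior points of $E$ are one and the same closed interval. The local dimensions at periodic interior points are dense in it.
\end{theorem}

\begin{proof}
For a path $w$ in $E$ with $|w|$ steps, put $\chi(w)=\log\|T(w)\|/(|w|\log\varrho)$. Let $I$ be the compact set of limit points of $\chi(w)$ as $|w|\to\infty$.

First, $I$ is an interval. Let $\alpha<\theta<\beta$ with $\alpha,\beta\in I$. Take a long path $v$ with $\chi(v)<\theta$, a much longer path $u$ with $\chi(u)$ close to $\beta$, and a connecting path $z$ of bounded length. Submultiplicativity of the norm gives $\chi(uzv)>\theta$. If we build $uzv$ from $v$ by adding steps at the beginning, each step changes $\chi$ by $O(1/|v|)$. Thus $\theta\in I$.

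Next, let $x$ be an interior point. For large $n$, the net intervals of level $n$ meeting $B(x,\varrho^n)$ are bounded in number, and descend from finitely many fixed intervals with vectors in $E$. The heaviest of them gives a path $w_n$ in $E$ with $|w_n|=n-O(1)$ and
\[
\kappa\,\mu_\pi(B(x,\varrho^n))\le\|T(w_n)\|\le C\mu_\pi(B(x,C\varrho^n)).
\]
So the upper and lower local dimensions at $x$ belong to $I$.

Finally, let $\alpha\in I$ and choose $w_k$ with $|w_k|\to\infty$ and $\chi(w_k)\to\alpha$. By Lemma \ref{lem:comp}, the largest entry of $T(w_k)$ joins two vertices of one component $V$. We may assume that $V$ does not depend on $k$. Fix a vertex $v_0\in V$. There is a closed walk $z$ at $v_0$ whose last net interval lies in the interior of its first. Indeed, the neighbour $v_0$ has a descendant over such a subinterval, and the lemma lets us return from there to $v_0$.

Follow $z$, then $w_k$, inserting bounded walks in $V$ so as to pass through the largest entry and end at $v_0$. This gives a cycle $\theta_k$ with $|\theta_k|=|w_k|+O(1)$ and
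\[
\kappa\|T(w_k)\|\le T(\theta_k)_{v_0v_0}\le\|T(\theta_k)\|\le C\|T(w_k)\|.
\]
Diagonal entries are supermultiplicative. Hence the norm along a concatenation of $j$ such cycles is the product of the corresponding $\|T(w_k)\|$, up to a factor $C^j$.

Let $x$ be coded by a fixed initial path followed by infinitely many of these cycles, the $j$th ending at level $n_j$. Then $x$ is an interior point. Since each cycle begins with $z$, the net interval of level $n_j$ containing $x$ contains $B(x,\kappa\varrho^{n_j})$. If we use $\theta_1$ many times, then $\theta_2$, and so on, slowly enough that $n_{j+1}/n_j\to1$, then $\dim_{loc}\mu_\pi(x)=\alpha$. If we use only $\theta_k$, we obtain a periodic point with local dimension $\chi(w_k)+O(1/|w_k|)$.
\end{proof}

This removes both hypotheses from \cite[Theorem 3.11]{T}. For instance, it applies to the two essential classes of \cite[Example 2.10]{T}, whose matrices have zero rows.

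\section{Measures with integer digits}\label{sec:mf}

Let $A$ be an $s\times s$ integer matrix with $|Ax|=|x|/\varrho$ for all $x$, where $0<\varrho<1$. Let $\mu$ be a self-similar measure, with support $K$, for finitely many maps
\[
S_j(x)=A^{-1}(x+a_j),\qquad a_j\in\Z^s.
\]
Let $\mu_\pi$ be its image on $\T^s$. The Cantor-like measures of \cite{T} have $s=1$, $A=d$ and $a_j\in(d-1)\Z$. The $L^q$-spectrum and its Legendre transform are
\[
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu_\pi(B(x_i,r))^q}{\log r},\qquad \tau^*(\alpha)=\inf_{q\in\R}(q\alpha-\tau(q)),
\]
where the supremum is over disjoint families of balls centred in the support.

\subsection{Estimates for balls}

\begin{notation}
Choose $L\ge1$ with $|\sum_{i\le n}A^{-i}a_{j_i}|\le L$ for all digit strings. Put $R=4L/(1-\varrho)$ and $r_n=2L\varrho^n$. Let $P_n$ be the distribution of $\sum_{i\le n}A^{n-i}a_{j_i}$ and let $U_n\subseteq\Z^s$ be its support. For $k\in\Z^s$ put
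\[
Q_n(k)=\sum_{l\in\Z^s}P_n(k+A^nl),\qquad M_n(k)=\max_{|k'-k|\le R}Q_n(k').
\]
The sum has at most $C_0$ non-zero terms, with $C_0$ independent of $n$ and $k$. For $u\in U_n$ and $v\in U_{n'}$, write $K_u=A^{-n}(u+K)$ and $uv=A^{n'}u+v\in U_{n+n'}$. The map $(u,v)\mapsto uv$ is at most $C_0$-to-one.
\end{notation}

\begin{lemma}\label{lem:PM}
We have $P_{n+n'}(uv)\ge P_n(u)P_{n'}(v)$ and $M_{n+n'}(uv)\le M_n(u)M_{n'}(v)$. If $n$ is large and $x\in K_u$, then
\[
P_n(u)\le\mu(B(x,r_n))\le\mu_\pi(B(\pi x,r_n))\le CM_n(u).
\]
\end{lemma}

\begin{proof}
The lower bounds are immediate. For the upper bounds, note that
\[
Q_{n+n'}(k)=\sum_{k_1\in\Z^s}Q_n(k_1)P_{n'}(k-A^{n'}k_1).
\]
If $|k-uv|\le R$, the non-zero terms have $|k_1-u|\le\varrho R+2L\le R$. So the sum is at most
\[
M_n(u)Q_{n'}(k)=M_n(u)Q_{n'}(k-A^{n'}u)\le M_n(u)M_{n'}(v).
\]
Similarly, for $r_n<1/2$ and any $x\in\R^s$,
\begin{equation}\label{eq:ball}
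\mu_\pi(B(\pi x,r_n))=\sum_{k\in\Z^s}Q_n(k)\,\mu(B(A^nx-k,2L)).
\end{equation}
When $x\in K_u$, only terms with $|k-u|\le4L$ contribute.
\end{proof}

Call $u\in U_n$ \textit{good} if $M_n(u)\le C_0e^{\sqrt n}P_n(u)$.

\begin{lemma}\label{lem:good}
For large $n$ and each $x\in\operatorname{supp}\mu_\pi$ there is a good $u\in U_n$ such that $\pi(K_u)\subseteq B(x,C\sqrt n\varrho^n)$ and
\[
\kappa\,\mu_\pi(B(x,r_n))\le P_n(u)\le\mu_\pi(B(x,C\sqrt n\varrho^n)).
\]
\end{lemma}

\begin{proof}
Lift $x$ to $\R^s$. By \eqref{eq:ball} there is a $k$ within $3L$ of $A^nx$ with $Q_n(k)\ge\kappa\mu_\pi(B(x,r_n))>0$. As long as $M_n(k)>e^{\sqrt n}Q_n(k)$, replace $k$ by a point attaining the maximum $M_n(k)$. Non-zero values of $Q_n$ lie in $[(\min p_j)^n,1]$, so this stops after $O(\sqrt n)$ moves, each of length at most $R$. For the final $k$, take $u\in k+A^n\Z^s$ with $P_n(u)\ge Q_n(k)/C_0$.
\end{proof}

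\subsection{The multifractal formalism}

\begin{theorem}\label{thm:mf}
The set $I=\{\alpha:\tau^*(\alpha)>-\infty\}$ is a compact interval. It equals $\D(\mu_\pi)$, and also the sets of lower and of upper local dimensions of $\mu_\pi$. For every $\alpha\in I$, the set $\{x:\dim_{loc}\mu_\pi(x)=\alpha\}$ has Hausdorff and packing dimension $\tau^*(\alpha)$. Moreover, every open set meeting $K$ contains an $x$ with
\[
\dim_{loc}\mu(x)=\dim_{loc}\mu_\pi(\pi x)=\alpha.
\]
\end{theorem}

\begin{proof}
Let $W_n(\alpha,\varepsilon)$ be the set of $u\in U_n$ with
$\varrho^{n(\alpha+\varepsilon)}\le P_n(u)\le M_n(u)\le\varrho^{n(\alpha-\varepsilon)}$, and put
\[
f(\alpha)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac{\log\#W_n(\alpha,\varepsilon)}{n\log(1/\varrho)}\in\{-\infty\}\cup[0,s].
\]
This function is upper semicontinuous and equals $-\infty$ outside a bounded set.

\textit{Concavity.} Suppose $f(\alpha_1)$ and $f(\alpha_2)$ are finite, and $\alpha=t\alpha_1+(1-t)\alpha_2$ with $0\le t\le1$. Choose $n_i$ with $\#W_{n_i}(\alpha_i,\varepsilon)\ge\varrho^{-n_i(f(\alpha_i)-\varepsilon)}$ and $C_0\le\varrho^{-\varepsilon n_i}$. Concatenate $\lfloor tn/n_1\rfloor$ elements of the first set, $\lfloor(1-t)n/n_2\rfloor$ of the second, and boundedly many single digits. Lemma \ref{lem:PM} gives, for all large $n$,
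\[
\#W_n(\alpha,2\varepsilon)\ge\varrho^{-n(tf(\alpha_1)+(1-t)f(\alpha_2)-3\varepsilon)}.
\]
So $f$ is concave, and $\{f>-\infty\}$ is a compact interval. Taking $\alpha_1=\alpha_2$ shows that $\limsup$ may be replaced by $\liminf$ in the definition of $f$.

\textit{The identity $f=\tau^*$.} Take a ball of radius $r_n$ centred in $\pi(K_u)$ for each $u\in W_n(\alpha,\varepsilon)$. Each meets boundedly many of the others, so a fixed proportion of them are disjoint. Lemma \ref{lem:PM} then gives $\tau(q)\le q\alpha-f(\alpha)$ for all $q$.

Conversely, take disjoint balls $B(x_i,r)$ and apply Lemma \ref{lem:good} to their centres. If $q\ge0$, choose $n$ with $r_{n+1}<r\le r_n$; then each good $u$ is used $O(n^{s/2})$ times. If $q<0$, choose the least large $n$ with $C\sqrt n\varrho^n\le r$; then each is used at most once. In both cases $\log r\sim n\log\varrho$ and
\[
\sum_i\mu_\pi(B(x_i,r))^q\le C_qn^{s/2}\sum_{u\text{ good}}P_n(u)^q.
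\]
The exponents $\log P_n(u)/(n\log\varrho)$ lie in a fixed compact interval. For large $n$, a good $u$ with exponent within $\varepsilon/2$ of $\alpha$ lies in $W_n(\alpha,\varepsilon)$. Covering that interval by finitely many small ones gives $\tau(q)\ge\inf_\alpha(q\alpha-f(\alpha))$. Thus $\tau$ is the Legendre transform of $f$. As $f$ is concave and upper semicontinuous, $f=\tau^*$.

\textit{Upper bounds.} Given $x$, let $u_n$ be as in Lemma \ref{lem:good}. The lower and upper limits of the exponents of $u_n$ are the lower and upper local dimensions at $x$. Hence both belong to $I$. If both equal $\alpha$, then $u_n\in W_n(\alpha,\varepsilon)$ for all large $n$. So, for all large $n$, $x$ lies in the union of $\#W_n(\alpha,\varepsilon)$ balls of radius $C\sqrt n\varrho^n$ that do not depend on $x$. The level set is therefore a countable union of sets of upper box dimension at most $f(\alpha)+o(1)$, as $\varepsilon\to0$. Its packing dimension is at most $f(\alpha)$.

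\textit{Lower bounds.} Let $\alpha\in I$. Choose $\varepsilon_i\to0$, $n_i\to\infty$ and non-empty sets $W_i\subseteq W_{n_i}(\alpha,\varepsilon_i)$ whose elements are at least $3L$ apart, with $\#W_i\ge\varrho^{-n_i(f(\alpha)-\varepsilon_i)}$. Start with any fixed digit string. Append many blocks from $W_1$, then many from $W_2$, and so on, so that the level $N_j$ reached after $j$ blocks satisfies $N_{j+1}/N_j\to1$. Let $X\subseteq K$ be the set of points so coded.

Lemma \ref{lem:PM}, applied at the levels $N_j$, shows that $\mu$ and $\mu_\pi$ have local dimension $\alpha$ at every point of $X$ and $\pi(X)$, respectively. The pieces $K_u$ of generation $j$ are at least $L\varrho^{N_j}$ apart. Choosing the blocks uniformly and independently gives each piece mass at most $\varrho^{N_j(f(\alpha)-o(1))}$. By the mass distribution principle, $\dim_H\pi(X)=\dim_HX\ge f(\alpha)$. The initial string can be chosen to put $X$ in any open set meeting $K$.
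\end{proof}

\begin{remark}
Theorem \ref{thm:mf} contains the interval statement of \cite[Corollary 4.14]{T}, with no condition on the digit set, the support or the matrices. The digits cannot be allowed to be half-integers: \cite[Example 3.10]{T} is then a counterexample, with $A=4$.
\end{remark}

\section{Convolutions of Cantor measures}\label{sec:cantor}

Fix an integer $d\ge3$. Let $\nu$ be the $m$-fold convolution of the uniform Cantor measure of ratio $1/d$ with convex hull $[0,1]$. Put
\[
\D^\circ(\nu)=\{\dim_{loc}\nu(x):0<x<m\},\qquad \alpha_{\max}=\max\D(\nu_\pi).
\]
For $m\ge d$, the points of $(0,m)$ are the essential points of $\nu$ \cite[Section 7]{HHM}. Theorem \ref{thm:mf} gives $\D(\nu_\pi)\subseteq\D^\circ(\nu)$. Except in Theorem \ref{thm:conj}, we assume $m\ge d-1$.

\subsection{Smoothed densities}

\begin{notation}
Let $p(a)=2^{-m}\binom{m}{a+m/2}$ for $a=-m/2,\dots,m/2$. Let $\lambda$ be the distribution of $\sum_{i\geq1}X_id^{-i}$, where the $X_i$ are independent with distribution $p$. Then $\nu$ is the image of $\lambda$ under $y\mapsto x=(d-1)y+m/2$, and Theorem \ref{thm:mf} applies to a translate of $\lambda$.

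From now on $T$ denotes the map $Ty=dy+m/2$ of $\T$. It commutes with translation by $1/(d-1)$ and corresponds to $x\mapsto dx$. We write $e(t)=e^{2\pi it}$ and
\[
\langle\psi\rangle(y)=\frac1{d-1}\sum_{j=0}^{d-2}\psi\Big(y+\frac j{d-1}\Big).
\]
Define
\[
\varphi_0(t)=\max(1-|t|,0),\qquad\varphi_{n+1}(t)=d\sum_ap(a)\varphi_n(dt-a),\qquad F_n(y)=\sum_{i\in\Z}\varphi_n(y+i).
\]
Each $\varphi_n$ is even and vanishes for $|t|\ge\frac m{2(d-1)}+d^{-n}$. For $j\in\Z+m/2$ let
\[
c(j)=d\sum_{a\in j+d\Z}p(a)>0.
\]
\end{notation}

We have $F_0=1$ and $F_{n+1}(y)=\sum_jc(j)\varphi_n(dy-j)$, so $F_n>0$. Given $n$ and a lattice $\Z$ or $\Z+\frac12$, let $J_t$ be a random lattice point taking the value $j$ with probability proportional to $\varphi_n(t-j)$. Using the lattice $\Z+m/2$,
\begin{equation}\label{eq:g}
g_n(y):=\frac{F_{n+1}(y)}{F_n(Ty)}=\E\,c(J_{dy}),\qquad F_n(y)=\prod_{i=0}^{n-1}g_{n-1-i}(T^iy).
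\end{equation}
In particular, $0<\min c\le g_n\le\max c\le d$.

\begin{lemma}\label{lem:comparable}
Let $n\ge2$ and $|y-y'|\le d^{-n}$. The numbers $F_n(y)$, $F_n(y')$ and $d^n\lambda_\pi(B(y,d^{-n}))$ agree up to a factor $n^C$, and
\[
F_{n+n'}(y)\le n^CF_n(y)F_{n'}(T^ny).
\]
\end{lemma}

\begin{proof}
Let $Q_n(k)$ be the probability that $\sum_{i\le n}X_id^{n-i}\equiv k \pmod{d^n}$, for $k$ in the appropriate coset of $\Z$. We use a carrying argument (cf.\ \cite[Lemma 3.5]{HHM}). In a digit string, increase the last digit different from $m/2$ by one, and lower all later digits by $d-1$. If there is no such digit, lower all digits by $d-1$. This adds $1$ modulo $d^n$, multiplies the probability by at least $1/m$, and is at most $(n+1)$-to-one. With symmetry, it gives $Q_n(k)\le m(n+1)Q_n(k\pm1)$. The claims now follow from
\begin{align*}
F_{n+n'}(y)&=d^n\sum_kQ_n(k)\varphi_{n'}(d^ny-k),\\
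\lambda_\pi(B(y,d^{-n}))&=\sum_kQ_n(k)\lambda(B(d^ny-k,1)),
\end{align*}
since only terms with $k=d^ny+O(1)$ contribute, and $\sum_k\varphi_{n'}(d^ny-k)=F_{n'}(T^ny)$.
\end{proof}

Thus the upper and lower local dimensions of $\lambda_\pi$ at $y$ are the upper and lower limits of $1-\log F_n(y)/(n\log d)$. For $\nu_\pi$ at $(d-1)y+m/2$, replace $F_n(y)$ by $\max_jF_n(y+\frac j{d-1})$. A geometric mean was used in \cite[Proposition 4.15]{T} to bound $\alpha_{\max}$. In the limit, nothing is lost by taking one.

\begin{proposition}\label{prop:limit}
$\displaystyle\alpha_{\max}=1-\lim_{n\to\infty}\frac{\min_y\langle\log F_n\rangle(y)}{n\log d}$.
\end{proposition}

\begin{proof}
Let $\beta_n=1-\min_y\langle\log F_n\rangle(y)/(n\log d)$. A maximum dominates a mean, so $\alpha_{\max}\le\liminf\beta_n$. Now fix $n$ and a minimizing $y$. By nested intervals, there is a $z$ such that $T^{in}z$ is within $d^{-n}$ of $y+\frac i{d-1}$ for every $i\ge0$. If $d-1$ divides $N$, Lemma \ref{lem:comparable} gives, for every $j$,
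\[
\log F_{Nn}\big(z+\tfrac j{d-1}\big)\le N\big(\langle\log F_n\rangle(y)+C\log n\big).
\]
So $\nu_\pi$ has an upper local dimension at least $\beta_n-C(\log n)/n$. By Theorem \ref{thm:mf}, $\alpha_{\max}\ge\limsup\beta_n$.
\end{proof}

\subsection{Monotonicity and Fourier estimates}

Call a function \textit{bell-shaped of period $L$} if it is even, $L$-periodic, and non-increasing on the part of its domain in $[0,L/2]$.

\begin{lemma}\label{lem:mono}
Let $\psi$ be a function on $\Z$ or $\Z+\frac12$. If $\psi$ is non-decreasing, or bell-shaped of integer period $L$, then so is $t\mapsto\E\psi(J_t)$.
\end{lemma}

\begin{proof}
We have
\[
\sum_j\psi(j)\varphi_{n+1}(t-j)=d\sum_k\psi_1(k)\varphi_n(dt-k),\qquad\psi_1(k)=\sum_j\psi(j)p(k-dj).
\]
To obtain $\psi_1$, dilate $\psi$ by $d$, fill the gaps with zeros, and average adjacent entries $m$ times. For $n=0$, the sum $\sum_j\psi(j)\varphi_0(t-j)$ is the linear interpolant of $\psi$.

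Consider even periodic functions in which no negative value precedes a positive one on the first half period. Inserting zeros, averaging and interpolating all preserve this property. For averaging, note that the new entries on the half period are averages of consecutive old entries there, or copies of the end entries. Apply this to $\psi-\theta$, for any constant $\theta$. Then $\E\psi(J_t)-\theta$ never passes from negative to positive on $[0,L/2]$, which proves the second case. The first is the same argument on the whole line, with the signs reversed.
\end{proof}

In particular, realizing all the $J_t$ through their quantile functions, we may assume that
\begin{equation}\label{eq:couple}
t\mapsto J_t\text{ is non-decreasing},\qquad J_{t+1}=J_t+1.
\end{equation}

\begin{corollary}\label{cor:g}
Let $g=g_n$, and put $\mathsf A\psi(y)=\frac12\big(\psi(y-\frac1{2d})+\psi(y+\frac1{2d})\big)$. Then $g$ and $\mathsf Ag$ are bell-shaped of period $1$, and $g=\mathsf A\tilde g$ for another such function $\tilde g$. Also $g(y\pm\frac1d)\le(d-1)g(y)$.
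\end{corollary}

\begin{proof}
Let $c_r$ be obtained from $d\,1_{d\Z}$ by averaging adjacent entries $r$ times, so that $c=c_m$. Each $c_r$ is bell-shaped, by the preceding proof. Hence so is $g^{(r)}(y)=\E c_r(J_{dy})$, taken on the lattice $\Z+r/2$. Moreover $g^{(r+1)}=\mathsf Ag^{(r)}$ and $g=g^{(m)}$. Adjacent entries of $c_{d-1}$ have ratio at most $d-1$, and averaging preserves this bound.
\end{proof}

\begin{lemma}\label{lem:four}
Let $\Phi_n(x,\theta)=F_n(x)^{-1}\sum_{w\in x+\Z}\varphi_n(w)e(-\theta w)$. Then
\begin{equation}\label{eq:rec}
g_n(x)\Phi_{n+1}(x,\theta)=\sum_{k\bmod d}e(kx)\cos^m\Big(\frac{\pi(\theta+k)}d\Big)\Phi_n\Big(Tx,\frac{\theta+k}d\Big).
\end{equation}
The modulus $|\Phi_n(x,\theta)|$ is even in $\theta$. On $[0,\frac12]$ it is non-increasing and at least $\cos^{2m}(\pi\theta)$. If $2x\in\Z$ and $|\theta|<\frac12$, then $\Phi_n(x,\theta)>0$.
\end{lemma}

\begin{proof}
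In $\sum_i\varphi_{n+1}(x+i)e(-\theta(x+i))$, expand $\varphi_{n+1}$ and substitute $w=d(x+i)-a\in Tx+\Z$. The condition $w+a-dx\in d\Z$ has indicator $\frac1d\sum_ke(-k(w+a-dx)/d)$. Summing over $a$ gives \eqref{eq:rec}.

By the Aissen--Schoenberg--Whitney theorem \cite{ASW}, a polynomial $\sum b_iz^i$ with $b_i\geq0$ has only real zeros if and only if all minors of $(b_{i-j})$ are non-negative. So this property survives the extraction of every $d$th coefficient, which passes to a submatrix. It also survives multiplication by $(1+z)^m$. By induction, the generating polynomial of $(\varphi_n(x+i))_i$ has only real, non-positive zeros. Hence $|\Phi_n(x,\theta)|^2$ is a product of at most $2m$ factors $1-4r(1-r)\sin^2\pi\theta$ with $0\le r\le1$. This gives the statements about the modulus. If $2x\in\Z$, then $\Phi_n(x,\cdot)$ is real by symmetry, equals $1$ at $0$, and has no zero in $(-\frac12,\frac12)$.
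\end{proof}

At $\theta=0$, formula \eqref{eq:rec} is the finite Fourier expansion of $\ell\mapsto g_n(x+\ell/d)$. Its terms $k=0$ and $k=1$ show that
\begin{equation}\label{eq:amp}
\sum_{\ell=0}^{d-1}g_n(x+\ell/d)=d,\qquad g_n(0)-g_n(\tfrac12)\ge\cos^{3m}(\pi/d).
\end{equation}

\subsection{Strict inclusion}

Put $y_*=\frac12$ if $m-d$ is odd, and $y_*=\frac d{2(d+1)}$ if $m-d$ is even. Then $Ty_*=\pm y_*$.

\begin{proposition}\label{prop:gap}
If $(m,d)\ne(2,3)$, there is a $\kappa>0$ such that
\[
\langle\log g_n\rangle(y)\ge\log g_n(y_*)+\kappa\qquad\text{for all $y$ and all $n\ge2$}.
\]
\end{proposition}

\begin{proof}
Write $g=g_n$. All constants will be independent of $n$.

\textit{Case 1: $d\ge4$.} Let $h(s)=g(\frac12-s)$, $\gamma=h(\frac1{2d})$ and $\Omega=g(0)-g(\frac12)$. Note that $\gamma\ge g(y_*)$. Since $\mathsf Ag$ is smallest at $\frac12$,
\begin{equation}\label{eq:pair}
h(s)+h(\tfrac1d-s)\ge2\gamma\qquad\text{for all }s.
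\end{equation}
We have $g(0)=\tilde g(\frac1{2d})$ and $g(\frac12)=\tilde g(\frac12-\frac1{2d})$. As $\frac3{2d}\le\frac12-\frac1{2d}$, the identity $g=\mathsf A\tilde g$ gives
\[
h(\tfrac1d)\le g(\tfrac12)+\Omega/2\le g(\tfrac1d).
\]
By \eqref{eq:pair} with $s=0$, it follows that $g(\frac1d)\ge\gamma+\Omega/4$.

Among the $d-1$ points $y+\frac j{d-1}$, let the nearest to $\frac12$ be at distance $s$ from it. Put $u=\max(0,1-h(s)/\gamma)$. We claim that $g\ge(1+u)\gamma$ at all the other points. This is clear if $u=0$. Otherwise $s<\frac1{2d}$, the other points are further than $\frac1d-s$ from $\frac12$, and \eqref{eq:pair} applies. In that case we also have
\[
(1+u)\gamma\le h(\tfrac1d-s)\le(d-1)(1-u)\gamma,
\]
so $u\le1-2/d$ in either case.

One of the other points lies within $\frac1{2(d-1)}\le\frac1d$ of $0$. There $g$ is at least both $(1+u)\gamma$ and $\gamma+\Omega/4$, and hence at least $\gamma(1+u)^{3/4}(1+\frac\Omega{4d})^{1/4}$. Consequently
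\[
\prod_jg\big(y+\tfrac j{d-1}\big)\ge\gamma^{d-1}(1-u)(1+u)^{d-9/4}\Big(1+\frac\Omega{4d}\Big)^{1/4}.
\]
The function $(1-u)(1+u)^{d-9/4}$ is log-concave and equals $1$ at $u=0$. At $u=1-2/d$ it is at least $\frac2d(\frac32)^{d-9/4}$. This increases with $d$, and exceeds $1$ at $d=4$ because $(\frac32)^7>16$. So the function is at least $1$ throughout, and \eqref{eq:amp} finishes this case.

For $d=3$, put $\varepsilon=2^{-m}$ and $Z(y)=e(y)\Phi_n(Ty,\frac13)$. Then
\[
c(j)=1+2\varepsilon\cos(2\pi j/3),\qquad g(y)=1+2\varepsilon\operatorname{Re}Z(y),\qquad Z(y+\tfrac13)=e(\tfrac13)Z(y).
\]
By symmetry it suffices to prove $g(y)g(\frac12-y)\ge g(y_*)^2+\kappa$ for $0\le y\le\frac14$.

\textit{Case 2: $d=3$ and $m\ge4$ is even.} Here $y_*=\frac12$, and the product is at least $g(\frac14)g(\frac12)$. Now
\[
g(\tfrac14)-g(\tfrac12)\ge g(\tfrac5{18})-g(\tfrac7{18})=2\sqrt3\,\varepsilon\operatorname{Im}Z(\tfrac1{18}).
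\]
By \eqref{eq:rec},
\[
g_{n-1}(\tfrac16)Z(\tfrac1{18})=\sum_{l\in\{1,-2,4\}}e(\tfrac l{18})\cos^m(\tfrac{\pi l}9)\,\Phi_{n-1}(\tfrac12,\tfrac l9).
\]
By Lemma \ref{lem:four}, the imaginary part of the right side is at least
\[
\cos^m(\tfrac\pi9)\,\Phi_{n-1}(\tfrac12,\tfrac19)\Big(\sin\tfrac\pi9-\sin\tfrac{2\pi}9\Big(\frac{\cos(2\pi/9)}{\cos(\pi/9)}\Big)^m\Big).
\]
The bracket exceeds $0.34-0.65(0.82)^4>0.04$, and $\Phi_{n-1}(\frac12,\frac19)$ is bounded below. This settles the case.

\textit{Case 3: $d=3$ and $m$ is odd.} Here $y_*=\frac38>\frac{10}{27}$, and $1-2\varepsilon\le g\le1+\varepsilon$. Put
\[
V=2\varepsilon\operatorname{Re}Z(\tfrac1{27}),\qquad U=\sqrt3\,\varepsilon\operatorname{Im}Z(\tfrac1{27}).
\]
Then
\[
g(\tfrac1{27})=1+V,\qquad g(\tfrac8{27})=1-\tfrac V2+U,\qquad g(\tfrac{10}{27})=1-\tfrac V2-U\ge g(y_*).
\]
In particular $V\le\varepsilon$ and $V+U\le5\varepsilon/2$.

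For $\frac16\le y\le\frac14$, the product is at least $g(\frac8{27})g(\frac{10}{27})=g(\frac{10}{27})^2+2Ug(\frac{10}{27})$. For $0\le y\le\frac16$, write $g(\frac16)=1+v$. By \eqref{eq:amp}, $g(\frac12)=1-2v$, and monotonicity gives $0\le v\le V$. So the product is at least
\[
(1+V)(1-2V)=g(\tfrac{10}{27})^2+U(2-V-U)-\tfrac94V^2.
\]
It remains to show that $U$ and $U(2-V-U)-\frac94V^2$ have positive lower bounds.

Let $m=3$. The last four coefficients of $(1+z)^3(1+z^3)^3$ are $4,3,3,1$. Two steps of the recursion for $\varphi_n$ therefore give $\varphi_n(\frac7{18}):\varphi_n(\frac{11}{18})=(4+3):(3+1)$. Hence $Z(\frac1{27})=\frac7{11}e(\frac16)+\frac4{11}e(-\frac16)$. So $V=\frac18$ and $U=\frac9{176}$, and both quantities are positive.

Let $m\ge5$. Applying \eqref{eq:rec} twice gives
\[
g_{n-1}(\tfrac{11}{18})g_{n-2}(\tfrac13)Z(\tfrac1{27})=\sum_{k,k'\in\{-1,0,1\}}(-1)^ke(\tfrac l{27})\,w_l^m\,\Phi_{n-2}(\tfrac12,\tfrac l{27}),
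\]
where $l=1+3k+9k'$ and $w_l=\cos\frac{\pi(1+3k)}9\cos\frac{\pi l}{27}>0$. Let $Y=w_1^m\Phi_{n-2}(\frac12,\frac1{27})$, which is bounded below. The term $l=1$ has imaginary part greater than $0.23Y$. The term $l=-2$ has positive imaginary part and negative real part. For the other seven terms we have
\[
\begin{array}{c|ccccccc}
l&-8&7&10&-11&4&-5&13\\\hline
w_l/w_1\le&0.61&0.57&0.40&0.24&0.17&0.16&0.02
\end{array}
\]
and the fifth powers of these bounds add up to less than $0.16$. By Lemma \ref{lem:four}, the sum has imaginary part at least $0.07Y$ and real part at most $1.16Y$. Thus $U\ge\kappa$ and $V\le20U$. Since $0\le V\le\varepsilon\le\frac1{32}$,
\[
U(2-V-U)-\tfrac94V^2\ge U\big(2-\tfrac5{64}-\tfrac{45}{32}\big)\ge U/2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:conj}
Let $d\ge3$ and $m\ge1$. The inclusion $\D(\nu_\pi)\subseteq\D^\circ(\nu)$ is an equality if $m\le d-2$ or $(m,d)=(2,3)$. In every other case it is proper, and $\max\D(\nu_\pi)<\sup\D^\circ(\nu)$.
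\end{theorem}

\begin{proof}
For $m\le d-2$ the strong separation condition holds, and $\nu$ and $\nu_\pi$ have the same local dimensions by \cite[Corollary 4.1]{T}.

For $(m,d)=(2,3)$, $\nu$ is a rescaling of the measure whose ternary digits are independent with probabilities $\frac14,\frac12,\frac14$. Its local dimensions lie in $[\frac{\log2}{\log3},\frac{\log4}{\log3}]$. The measure $\nu_\pi$ attains the two endpoints, at $0$ and at $\frac12$, and $\D(\nu_\pi)$ is an interval. So equality holds.

In the remaining cases, \eqref{eq:g} and Proposition \ref{prop:gap} give
\[
\langle\log F_n\rangle(y)\ge\log F_n(y_*)+n\kappa-C\qquad\text{for all }y.
\]
By Proposition \ref{prop:limit}, the lower local dimension of $\lambda_\pi$ at $y_*$ is at least $\alpha_{\max}+\kappa/\log d$. By Theorem \ref{thm:mf}, this number is a local dimension of $\lambda$ at an interior point of its support. It therefore belongs to $\D^\circ(\nu)$.
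\end{proof}

\subsection{The largest local dimension}

\begin{proposition}\label{prop:omit}
For all $m\ge d-1$,
\[
\alpha_{\max}\le1-\frac{\sum_{j\bmod d}\log c(j)-\log\max c}{(d-1)\log d}.
\]
\end{proposition}

\begin{proof}
Put $t_j=d(y+\frac j{d-1})$. Since $t_{j+1}-t_j>1$, the coupling \eqref{eq:couple} gives
\[
J_{t_0}<J_{t_1}<\dots<J_{t_{d-1}}=J_{t_0}+d.
\]
So $J_{t_0},\dots,J_{t_{d-2}}$ occupy all classes modulo $d$ but one. By Jensen's inequality,
\[
(d-1)\langle\log g_n\rangle(y)\ge\E\sum_{j=0}^{d-2}\log c(J_{t_j})\ge\sum_{j\bmod d}\log c(j)-\log\max c.
\]
Now use \eqref{eq:g} and Proposition \ref{prop:limit}.
\end{proof}

Put $x_*=\frac12$ for odd $d$ and $x_*=\frac d{2(d+1)}$ for even $d$, so that $dx_*=\pm x_*$ in $\T$. Let $y_0,\dots,y_{d-2}\in\T$ be the solutions of $(d-1)y+m/2=x_*$. They are periodic under $T$. Over one period, the finite vector $(\varphi_n(y_j+i))_i$ is multiplied by a fixed non-negative matrix. Hence $\dim_{loc}\lambda_\pi(y_j)$ exists and is determined by an eigenvalue of that matrix.

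\begin{theorem}\label{thm:max}
For all $m\ge d-1$,
\begin{equation}\label{eq:exact}
\alpha_{\max}\ge\frac1{d-1}\sum_{j=0}^{d-2}\dim_{loc}\lambda_\pi(y_j).
\end{equation}
If $m=d-1$, or if $m=d$ is odd, equality holds here and in Proposition \ref{prop:omit}. Equality also holds in \eqref{eq:exact} for all $m\ge m_0(d)$. As $m\to\infty$,
\[
\alpha_{\max}=1+\big(2|\cos2\pi x_*|+o(1)\big)\frac{|\widehat\nu(1)|}{\log d},\qquad|\widehat\nu(1)|=\prod_{k\ge1}\Big|\cos\frac{\pi(d-1)}{d^k}\Big|^m.
\]
\end{theorem}

We first prepare the case of large $m$. Let $\sm$ denote any quantity that is $O(q^m)$ for some $q<1$. In the rest of this section, $q$ and the constants depend only on $d$ unless a subscript indicates otherwise. Put
\[
\Lambda(\theta)=\prod_{k\ge1}\cos^m(\pi\theta/d^k),\qquad A_m=\Lambda(1),\qquad B_m=|\widehat\nu(1)|=\cos^m(\tfrac\pi d)\Lambda(1-\tfrac1d).
\]
For fixed $0\le u<u'\le1$ we have $\Lambda(u')=\sm\Lambda(u)$. In particular $A_m\cos^m(\pi/d)=\sm B_m$, and so $A_m^2=\sm B_m$.

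\begin{lemma}\label{lem:exp}
Let $m$ be large, $n\ge2m^2$ and $x=(d-1)y+m/2$. Then
\[
\log g_n(y)=2A_m\cos2\pi y+2B_m(\cos2\pi x+\sm).
\]
Consequently $\langle\log g_n\rangle(y)=2B_m(\cos2\pi x+E_n(x))$ with $E_n$ even and $E_n=\sm$. Moreover $|E_n(x)-E_n(x')|\le\sm|x-x'|^\beta$ for some $\beta=\beta(d)>0$.
\end{lemma}

\begin{proof}
In \eqref{eq:rec}, choose representatives with $|\theta+k|\le d/2$. By Lemma \ref{lem:four}, the modulus of a term is a non-increasing function of $|\theta+k|$.

Let $|\theta|\le1/d$. The terms with $k\ne0$ are $\sm$ times the term $k=0$, because the cosine factor is smaller and $|\Phi_n|$ is no larger. Also $g_n=1+\sm$. Iterate $m$ times and use the trivial estimate $\Phi_n(\cdot,\theta')=1+O(m|\theta'|)$. This gives
\begin{equation}\label{eq:first}
\Phi_n(\cdot,\theta)=\Lambda(\theta)(1+\sm)\qquad(|\theta|\le1/d,\ n\ge m).
\end{equation}
Hence, for $u\le1$, any term of \eqref{eq:rec} with $|\theta+k|\ge u$ is $O(\Lambda(u))$. Now take $\theta=0$. Since $\cos\frac{2\pi}d\le\cos^2\frac\pi d$, we obtain
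\begin{equation}\label{eq:gexp}
g_n(y)=1+2\cos^m(\tfrac\pi d)\operatorname{Re}\big(e(y)\Phi_n(Ty,\tfrac1d)\big)+O\big(A_m\cos^m(\tfrac\pi d)\big)=1+O(A_m).
\end{equation}

Let $A_m'=\Lambda(1-d^{-2})$, so that $A_m\le A_m'=\sm\Lambda(1-\frac1d)$. For $|\theta|\le d^{-2}$, \eqref{eq:rec} now reads
\[
\Phi_{n+1}(z,\theta)=\cos^m(\pi\theta/d)\Phi_n(Tz,\theta/d)+O(A_m').
\]
Iterating $m^2$ times gives $\Phi_n(\cdot,\theta)=\Lambda(\theta)+O(m^2A_m')$ for $n\geq m^2+m$. Apply \eqref{eq:rec} once more, with $\theta=1/d$. Use the last estimate for $k=0$ and \eqref{eq:first} for $k=-1$; the other terms are $O(A_m)$. The result is
\[
\Phi_n(z,\tfrac1d)=\Lambda(\tfrac1d)+\Lambda(1-\tfrac1d)\big(e(-z)+\sm\big).
\]
Substitute this in \eqref{eq:gexp} with $z=Ty=y+x$, and take logarithms. This proves the expansion. The term $\cos2\pi y$ averages to zero, and $E_n$ is even because $g_n$ is.

For the last claim, let $H_n(t)=\E J_t$ on the lattice $\Z$, and let $\omega_n(h)=\sup_t(H_n(t+h)-H_n(t))$. The other lattice gives the same $\omega_n$. By \eqref{eq:couple}, if $\psi$ changes by at most $\ell$ between consecutive lattice points in the relevant range, then
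\[
|\E\psi(J_{t+h})-\E\psi(J_t)|\le\ell\,\omega_n(h).
\]
Put $c^*(k)=\sum_{a\in k+d\Z}ap(a)$. Finite Fourier expansion shows that $c-1$ and $c^*$ are $\sm$. The recursion for $\varphi_n$ gives
\[
\sum_jj\varphi_{n+1}(t-j)=\sum_k\Big(\frac{kc(k)}d-c^*(k)\Big)\varphi_n(dt-k).
\]
Therefore, with $\psi(k)=(k/d-H_{n+1}(t))c(k)-c^*(k)$ and $J$ taken at level $n$ on $\Z+m/2$,
\[
H_{n+1}(t+h)-H_{n+1}(t)=\frac{\E\psi(J_{dt+dh})-\E\psi(J_{dt})}{\E c(J_{dt+dh})}.
\]
For $h\le1$, the relevant $k$ satisfy $k/d-H_{n+1}(t)=O(m)$, so the increments of $\psi$ are $1/d+\sm$. Thus $\omega_{n+1}(h)\le d^{-1/2}\omega_n(dh)$ for large $m$. Since $\omega_0(h)=h$ and $\omega_n(1)=1$, induction gives $\omega_n(h)\le(dh)^{1/2}$ for $h\le1$. By \eqref{eq:g}, $|g_n(y)-g_n(y')|\le C|y-y'|^{1/2}$. Hence
\[
|E_n(x)-E_n(x')|\le C\min\big(q^m,B_m^{-1}|x-x'|^{1/2}\big)\le Cq^{(1-2\beta)m}B_m^{-2\beta}|x-x'|^\beta.
\]
As $B_m$ is the $m$th power of a positive constant, a small $\beta$ gives the claim.
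\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Inequality \eqref{eq:exact} follows from Proposition \ref{prop:limit} by taking $y=y_0$.

Let $m=d-1$. Then $\lambda$ is a translate of the measure on $[0,1]$ with independent binomial digits in base $d$. If $x\in[0,1)$ has first digit $\ell$, the points $(x+j)/(d-1)$, $0\le j\le d-2$, have as first digits all digits except $d-1-\ell$. Every digit $\ell$ of $x_*$ satisfies $|\ell-\frac{d-1}2|\le\frac12$. So at every step the omitted digit is one of largest probability. The masses of the $d$-adic intervals of level $n$ are the numbers $Q_n(k)$ in the proof of Lemma \ref{lem:comparable}. That proof now shows that the right side of \eqref{eq:exact} equals the bound in Proposition \ref{prop:omit}.

Let $m=d$ be odd. The $y_j$ are the points $i/(d-1)$ with $-\frac{d-1}2<i\le\frac{d-1}2$, and $T$ permutes them. For large $n$, the bound on the support of $\varphi_n$ forces $J_{di/(d-1)}$ to equal $i+\frac12$ if $i>0$, to equal $i-\frac12$ if $i<0$, and to lie in $\{\pm\frac12\}$ if $i=0$. Since $c(\pm\frac12)=\max c$, we get $\prod_jg_n(y_j)=\prod_{j\bmod d}c(j)/\max c$. Again the two bounds agree.

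Finally, let $m$ be large. We use the stability of an optimal periodic orbit under small H\"older perturbations, an argument from ergodic optimization (cf.\ \cite{YH}). For $x\in\T$ put $x_i=d^ix$. Let $s_i$ be the distance from $x_i$ to $\frac12$, and let $s_*=\frac12-x_*$. Then $\delta_i=|s_i-s_*|$ is the distance from $x_i$ to $\{\pm x_*\}$. We claim that
\begin{equation}\label{eq:cos}
\sum_{i<n}(\cos2\pi x_i-\cos2\pi x_*)\ge\kappa\sum_{i<n}\delta_i^2-C.
\end{equation}
For odd $d$ this holds term by term. For even $d$, consider
\[
\psi(s)=\cos2\pi s_*-\cos2\pi s-2\pi(s-s_*)\sin2\pi s_*.
\]
It is strictly convex on $[0,\frac14]$, with a non-degenerate double zero at $s_*$, and concave on $[\frac14,\frac12]$. Also $\psi(\frac12)\ge1+\cos\frac\pi5-\frac{4\pi^2}{25}>0$. So $\psi(s)\ge\kappa(s-s_*)^2$ on $[0,\frac12]$. Furthermore $s_{i+1}+ds_i\ge\frac12=(d+1)s_*$, which gives $\sum_{i<n}(s_i-s_*)\ge-C$. This proves \eqref{eq:cos}.

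There is a $\delta_*>0$ such that $\delta_i\le\delta_*$ implies $\delta_{i+1}=d\delta_i$. Summing geometric series over the runs of such indices gives
\[
\sum_{i<n}\delta_i^\beta\le C\big(1+\#\{i<n:\delta_i>\delta_*\}\big)\le C\Big(1+\sum_{i<n}\delta_i^2\Big).
\]
Combine this with \eqref{eq:g}, \eqref{eq:cos} and Lemma \ref{lem:exp}. For $x=(d-1)y+m/2$ we obtain
\[
\langle\log F_n\rangle(y)-\langle\log F_n\rangle(y_0)\ge2B_m(\kappa-\sm)\sum_{i<n}\delta_i^2-C_m\ge-C_m
\]
once $m$ is large. Proposition \ref{prop:limit} now gives equality in \eqref{eq:exact}. Lemma \ref{lem:exp}, evaluated at $x_*$, gives the asymptotic formula.
\end{proof}

\begin{remark}
Evaluating Lemma \ref{lem:exp} at $y_*$ shows that $\sup\D^\circ(\nu)-1\ge\kappa A_m$ for large $m$. Since $B_m=\sm A_m$, passing to the torus shrinks the part of the interval to the right of $1$ by a factor that is exponentially small in $m$.

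The local dimension of $\nu_\pi$ at $x_*$ is the minimum of the numbers $\dim_{loc}\lambda_\pi(y_j)$, whereas \eqref{eq:exact} involves their mean. We do not know whether equality holds in \eqref{eq:exact} for every $m\ge d-1$.
\end{remark}

\end{document}
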